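\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\bu}{\mathbf u}
\newcommand{\KK}{\mathcal K}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\title[Optimal cones for Boussinesq equations]{Optimal cones of decay for small solutions of Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that small $H^1\times L^2$ solutions of the generalized 1D Boussinesq equation decay in cones $|x|\le vt$ with $v$ close to $1$, for every power $p>1$. For pure powers $1<p\le3$, decay holds as soon as the energy is below that of the solitary wave of speed $v$, which is optimal. The decay is uniform, and holds in the energy norm outside a set of times of finite logarithmic measure. For the classical quadratic equation, and for $p\ge5$, there are no exceptional times. The proof combines invariant measures with a Virial identity whose weight depends on the solution.
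\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns real solutions of the generalized good Boussinesq equation
\begin{equation}\label{gB}
\partial_t^2u+\partial_x^4u-\partial_x^2u+\partial_x^2f(u)=0,\qquad (t,x)\in\R\times\R,
\end{equation}
where $f\in C^1$ and, for some $p>1$,
\begin{equation}\label{hyp}
f(0)=0,\qquad |f'(s)|\lesssim|s|^{p-1}\quad\text{for }|s|<1.
\end{equation}
Small solutions in the energy space are global \cite{BS,Lin}. Linear waves travel at speed at least $1$, whereas solitary waves are slower. Our aim is to find how slowly the energy of a small solution can travel.

\subsection{Main results}
We write \eqref{gB} as a system for $\bu=(u,w)\in X:=H^1\times L^2$,
\begin{equation}\label{sys}
u_t=w_x,\qquad w_t=(u-u_{xx}-f(u))_x.
\end{equation}
With $d:=u^2+u_x^2+w^2$ and $F(s):=\int_0^sf$, the energy is $E:=\int(\frac12d-F(u))$. Put $\mathcal E_v(t):=\int_{|x|\le vt}d(t,x)\,dx$. We consider two decay properties:
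\begin{gather}
\int_1^\infty\mathcal E_v(t)\frac{dt}t<\infty\quad\text{and}\quad\lim_{t\to\infty}\ \sup_{|x|\le vt}|u(t,x)|=0,\tag{D}\label{D}\\
\lim_{t\to\infty}\mathcal E_v(t)=0.\tag{S}\label{S}
\end{gather}
Property \eqref{D} implies \eqref{S} outside a set of times of finite $dt/t$ measure.

\begin{theorem}\label{T1}
Assume \eqref{hyp}. There are $\ve_0,C_0>0$ such that the following holds if $\ve:=\|\bu(0)\|_X<\ve_0$.
\begin{enumerate}
\item If $p<5$, then \eqref{D} holds for all $v<1-C_0\,\ve^{4(p-1)/(5-p)}$.
\item If $p\ge5$, then \eqref{D} holds for all $v<1$, and \eqref{S} holds with $v=1$.
\end{enumerate}
\end{theorem}

Now let $f(s)=|s|^{p-1}s$ or $f(s)=|s|^p$, with $p<5$. Let $Q$ be the positive even $H^1$ solution of $Q''-Q+Q^p=0$, and $M_Q:=\int Q^2$. For $|c|<1$ and $\ga:=\sqrt{1-c^2}$, the solitary wave $u=\ga^{2/(p-1)}Q(\ga(x-ct))$, $w=-cu$, has energy
\[
\mathsf e(c)=M_Q\,\ga^{\frac{5-p}{p-1}}\Big(1-\frac{4\ga^2}{p+3}\Big).
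\]
As $|c|$ goes from $0$ to $1$, this function first increases and then decreases to $0$. Hence $\{c:\mathsf e(c)>E\}$ is an interval centered at $0$ when $E$ is small.

\begin{theorem}\label{T2}
Let $f(s)=|s|^{p-1}s$ or $f(s)=|s|^p$.
\begin{enumerate}
\item Let $1<p\le3$. There is $\ve_0>0$ such that, if $\|\bu(0)\|_X<\ve_0$, then \eqref{D} holds for every $v\in(0,1)$ with
\[
E(\bu)<\mathsf e(v).
\]
If $f(s)=s^2$, then \eqref{S} also holds for these $v$.
\item Let $3<p<5$ and
\[
\beta<\beta_p:=\Big(\frac3p\Big)^{\frac2{p-1}}\Big(\frac{p+3}{3(5-p)}\Big)^{\frac{5-p}{2(p-1)}}.
\]
There is $\ve_0>0$ such that, if $\|\bu(0)\|_X<\ve_0$, then \eqref{D} holds for every $v\in(0,1)$ with $E(\bu)<\beta\,\mathsf e(v)$.
\end{enumerate}
\end{theorem}

The same results hold as $t\to-\infty$, by time reversal.

\begin{remark}
The solitary wave of speed $v$ violates \eqref{D} and \eqref{S}. Therefore Theorem \ref{T2}(1) and the exponent in Theorem \ref{T1}(1) are optimal. In Theorem \ref{T1}(2) no $v>1$ is possible, as $f=0$ shows. For $3<p<5$ we fall short of the expected constant $1$, but $\beta_p>\sqrt{3/5}$, and $\beta_4>0.95$.
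\end{remark}

Scattering for localized data and large powers was studied in \cite{LS,Liu,CO}, and in the energy space, for large powers, in \cite{LWZ}. Asymptotic stability of solitary waves is proved in \cite{MaMu,BCDM}, in neighborhoods that depend on the speed. The closest work is that of Mu\~noz, Poblete and Pozo \cite{MPP}, which treats all $p>1$ and states decay in the energy norm on $|x|<Ct/\log^2t$. Our regions grow linearly. When $f(s)=s^2$ or $p\ge5$, our theorems contain that statement. For other nonlinearities the next remark is relevant.

\begin{remark}
The limit in the energy norm in \cite{MPP} (arXiv version) is deduced from a local gain of one derivative, Corollary 4.1 there. That estimate rests on a sign error in Lemma 4.1. The two functionals of that lemma add up to $-\int\phi_x\,uw$, so by \eqref{mom} below the terms $\int\phi u_{xx}^2$ cancel in the derivative of their sum. The estimate is in fact false for $f=0$: a wave packet of unit energy and frequency $k$ contributes $\gtrsim k$ to it. The integrated estimates and the local $L^2$ decay in \cite{MPP} are not affected, and we do not use that corollary. For general $f$ with $p<5$, we do not know whether the energy norm tends to zero along \emph{all} times, even on bounded intervals.
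\end{remark}

The proof starts from the Virial identity of \cite{MPP}, which goes back to \cite{MM,KMM}. If decay fails, averaging produces an invariant measure, which plays the role of the compact solution of Martel and Merle \cite{MM}. The main new point is a Virial identity weighted by a function of the cumulative momentum. In the KdV scaling it forces the measure to concentrate near a solitary wave. We then conclude with the dual Virial identity of Martel \cite{Mar}. A KdV limit was used for a similar purpose in \cite{ED}.

\subsection{Organization of this paper}
Section \ref{S2} contains the basic Virial identity. In Section \ref{S3} we construct the invariant measure and prove \eqref{D} in Theorem \ref{T1}. Section \ref{S4} gives the weighted identity and a sharp inequality, which yield \eqref{D} in Theorem \ref{T2} in Section \ref{S5}. Section \ref{S6} proves the two assertions on \eqref{S}.

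\section{A Virial identity}\label{S2}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2$. Set
\begin{gather*}
m:=-uw,\qquad P:=\int m,\qquad N(s):=sf(s)-F(s),\\
k_\xi:=\tfrac12(w+\xi u)^2+\tfrac12(1-\xi^2)u^2+\tfrac32u_x^2-N(u)=k_0-\xi m,\qquad K_\xi:=\int k_\xi.
\end{gather*}
Fix $\ve_1\in(0,1)$ with $|f'|\le\frac12$ on $[-\ve_1,\ve_1]$. On the ball $\|\bu\|_X\le\ve_1$, the energy is convex and
\begin{equation}\label{small}
\tfrac14\|\bu\|_X^2\le E\le\|\bu\|_X^2,\qquad k_0\ge\tfrac14d.
\end{equation}

The linear group is unitary on $X$ and on $L^2\times H^{-1}$. On the above ball, the term $(0,\partial_xf(u))$ is bounded in the first space and Lipschitz in the second. Hence solutions exist in $C_tX$ and are unique in $L_t^\infty X$. Mollifying in $x$, one checks that $E$ and $P$ are conserved and that
\begin{equation}\label{mom}
\partial_tm+\partial_x\big(k_0-(uu_x)_x\big)=0.
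\end{equation}
For $E_1<\ve_1^2/4$, the set $\KK:=\{\|\bu\|_X\le\ve_1,\ E\le E_1\}$ is invariant. We give it the weak topology, for which it is compact and metrizable. The flow $S_t$ is continuous on $\KK$, by Ascoli's theorem and uniqueness. So are the translations $\tau_x\bu:=\bu(\cdot+x)$.

Testing \eqref{mom} gives the following form of \cite[Lemma 2.1]{MPP}.

\begin{lemma}
Let $\psi'\in C_c^\infty$, let $\la(t)>0$ be Lipschitz, and put $y=(x-x_0)/\la(t)$. Then
\begin{equation}\label{vir}
\frac d{dt}\int\psi(y)\,m\,dx=\frac1\la\int\psi'(y)\,k_{\la'y}\,dx-\frac1{2\la^3}\int\psi'''(y)\,u^2dx.
\end{equation}
\end{lemma}

The next lemma reduces \eqref{D} to its first half.

\begin{lemma}\label{unif}
If $\int_1^\infty\mathcal E_{v'}\,dt/t<\infty$ and $v<v'$, then $\sup_{|x|\le vt}|u(t,x)|\to0$.
\end{lemma}

\begin{proof}
Take $\psi'\ge0$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Let $|x_0|\le vT$, $\la_0\ge1$ and $J:=[(1-\delta)T,(1+\delta)T]$. For $\delta$ small and $T$ large, we use \eqref{vir} with $\la=\la_0+\delta|t-T|$ and with $\la=\la_0+\delta^2T$. In both cases $\psi'(y)$ is supported in $|x|\le v't$ for $t\in J$, and $k_{\la'y}\ge d/8$ on its support. The two functionals agree at the ends of $J$. Subtracting the identities, we get
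\[
\frac1{\la_0}\int_{T-1}^{T+1}\int_{|x-x_0|\le1}d\ \lesssim\ \frac1{\delta^2T}\int_J\mathcal E_{v'}\,dt+\frac1{\delta\la_0^2}.
\]
Let $T\to\infty$ and then $\la_0\to\infty$. The double integral tends to zero, uniformly in $x_0$. Since $u$ is bounded in $H^1$ and $u_t$ in $H^{-1}$, $u$ is uniformly continuous in $(t,x)$, and the claim follows.
\end{proof}

\section{Start of the proof of Theorems \ref{T1} and \ref{T2}}\label{S3}

Let $\KK^*:=\KK\setminus\{0\}$. Its quotient by translations is a standard Borel space, with cross-section $\{\int\tanh(x)\,d\,dx=0\}$. A \emph{state} is an invariant ergodic probability measure on this quotient, and $\av{\cdot}$ is its expectation. In a state, $E>0$ and $P$ are constants. If $P\neq0$, the \emph{speed} of the state is $c:=\av{K_0}/P$, so that
\begin{equation}\label{speed}
\av{K_c}=0.
\end{equation}
We shall often use the following consequence of invariance. If $\Phi$ is a bounded translation invariant functional with bounded derivative $\dot\Phi$ along the flow, then $\langle\dot\Phi\rangle=0$.

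\begin{lemma}\label{state}
Let $0<v<v'<1$. If $\int_1^\infty\mathcal E_v\,dt/t=\infty$, there is a state with energy at most $E(\bu)$ and speed $|c|\le v'$.
\end{lemma}

\begin{proof}
Take $E_1=E(\bu)$, and $\delta\in(0,(1-v)/4)$ with $v\le(1-4\delta)v'$. By a partition of unity, there are $|\xi|\le v$ and $0\le\chi\in C_c^\infty(\xi-\delta,\xi+\delta)$ such that
\[
N_T:=\int_1^T\!\!\int\chi(x/t)\,d\,dx\,\frac{dt}t\longrightarrow\infty.
\]
Define measures $\pi_T$ on the locally compact space $\KK^*$ by
\[
\int\Phi\,d\pi_T:=\frac1{N_T}\int_1^T\!\!\int\chi(x/t)\,\Phi(\tau_x\bu(t))\,dx\,\frac{dt}t,
\]
and consider the functionals
\[
D:=\int_0^1d,\qquad A:=\int_0^1\big(k_\xi+N(u)-\delta d\big),\qquad B:=\int_0^1N(u).
\]
Then $A\ge\frac14(1-v)D$. The functionals $A$ and $D$ are lower semicontinuous, and $B$ is continuous.

A fixed shift in $(t,x)$ changes $\chi(x/t)/t$ by $O(t^{-2})$. Hence $\int D\circ\tau_j\,d\pi_T\to1$ for each $j$. Next use \eqref{vir} with $\psi'=\chi$, $\la=t$ and $x_0=0$. Since $k_{x/t}\ge k_\xi-\delta d$ on the support of $\chi(x/t)$, we get
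\begin{equation}\label{AB}
\limsup_{T\to\infty}\int(A-B)\,d\pi_T\le0.
\end{equation}

A compact subset of $\KK^*$ is covered by finitely many open sets $\{D\circ\tau_j>\eta\}$. So every $\Phi\in C_c(\KK^*)$ satisfies $|\Phi|\lesssim\sum_{|j|\le J}D\circ\tau_j$ for some $J$. It follows that $\pi_T$ converges vaguely, along a sequence, to a Radon measure $\pi$ with $\int D\,d\pi\le1$. It also follows that $\int|\Phi(\tau_x\bu(t))|\,dx$ is bounded. Thus composing $\Phi$ with $S_s\tau_y$ changes $\int\Phi\,d\pi_T$ by $O(1/N_T)$, and $\pi$ is invariant under the flow and under translations.

We have $|B|\lesssim\|u\|_{L^\infty(0,1)}^{p-1}D$, and the sets $\{\|u\|_{L^\infty(0,1)}\ge\eta\}$ are compact in $\KK^*$. Therefore $\int B\,d\pi_T\to\int B\,d\pi$. By \eqref{AB},
\[
\int B\,d\pi\ge\tfrac14(1-v)>0,\qquad\int(A-B)\,d\pi\le0.
\]
In particular $\pi\ne0$.

Let $\omega:=D/\|\bu\|_X^2$, so that $\int\omega(\tau_x\bu)\,dx=1$. Translation invariance and Fubini's theorem give, for $G\ge0$,
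\[
\int G\,d\pi=\int\Big(\int G(\tau_x\bu)\,dx\Big)\omega\,d\pi.
\]
Apply this to $G=\Phi\cdot\omega\circ S_{-s}$, with $\Phi$ translation invariant. We find that the image $\tilde\pi$ of $\omega\pi$ on the quotient is invariant under the flow. The same formula gives
\[
\int\|\bu\|_X^2\,d\tilde\pi\le1,\qquad\int\big(K_\xi-\delta\|\bu\|_X^2\big)\,d\tilde\pi\le0.
\]
So $E\tilde\pi$ is a finite nonzero invariant measure, and one of its ergodic components satisfies
\[
\av{K_0}-\xi P\le\delta\av{\|\bu\|_X^2}\le4\delta\av{K_0}.
\]
Since $\av{K_0}>0$, we obtain $P\ne0$ and $|c|\le v/(1-4\delta)\le v'$.
\end{proof}

\begin{proof}[Proof of \eqref{D} in Theorem \ref{T1}]
If $p>5$, then \eqref{hyp} also holds with $p=5$, so we may assume $p\le5$. Consider a state of speed $|c|<1$, and let $\ga=\sqrt{1-c^2}$. The Gagliardo--Nirenberg inequality gives
\[
\int|N(u)|\lesssim\|u\|^{\frac{p+3}2}\|u_x\|^{\frac{p-1}2}\lesssim E^{\frac{p-1}2}\ga^{-\frac{5-p}2}\big(\ga^2\|u\|^2+\|u_x\|^2\big).
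\]
By \eqref{speed}, $K_c$ is not everywhere positive. Hence
\begin{equation}\label{rough}
\ga^{5-p}\lesssim E^{p-1}.
\end{equation}
If $p=5$, this is impossible for small $E$. If $p<5$, it gives $1-|c|\lesssim E^{2(p-1)/(5-p)}$. Lemmas \ref{state} and \ref{unif} conclude the proof.
\end{proof}

\section{A second Virial identity}\label{S4}

Let $\nu(t,x):=\int_{-\infty}^xm$ be the cumulative momentum. The next identity expresses that all its level sets have the same mean speed. As in \cite{Tao}, we compare the centers of two conserved densities.

\begin{lemma}
For a state of speed $c$ and any smooth function $g$,
\begin{equation}\label{wvir}
\av{\int g(\nu)\,k_c+g'(\nu)\,m\,uu_x}=0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mom}, $\nu_t=-k_0+(uu_x)_x$. Since $m$ and $uu_x$ belong to $L^2$, the chain rule is justified by mollification. With $m^g:=g(\nu)m$ and $k^g:=g(\nu)k_0+g'(\nu)m\,uu_x$, it gives
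\[
\partial_tm^g+\partial_x\big(k^g-(g(\nu)uu_x)_x\big)=0.
\]
Consequently, the bounded functional $\iint R\tanh(\frac{x-x'}R)\,m^g(x)m(x')\,dx\,dx'$ has derivative
\[
\iint\operatorname{sech}^2\Big(\frac{x-x'}R\Big)\big[k^g(x)m(x')-m^g(x)k_0(x')\big]dx\,dx'+O(1/R).
\]
We take expectations and let $R\to\infty$. Since $\int m^g=\int_0^Pg$ is constant, we get $P\av{\int k^g}=\av{K_0}\int m^g$. This is \eqref{wvir}.
\end{proof}

In the rest of this section and in Section \ref{S5}, $f$ is as in Theorem \ref{T2}, and
\[
q:=\frac{p-1}2,\qquad a:=\frac{2p}{p+1},\qquad\vp:=-\frac{Q'}Q=\tanh(qy).
\]
Recall that $Q^{p-1}=\frac{p+1}2(1-\vp^2)$ and $\vp'=q(1-\vp^2)$.

For $U\in H^1$, put $\mu(y):=\int_{-\infty}^yU^2$ and define $\rho_U$ on $[0,\|U\|^2]$ by $\rho_U(\mu(y)):=U(y)^2$. This is unambiguous, because $U$ vanishes where $\mu$ is constant. Moreover $\rho_U'(\mu)=2U'/U$ for a.e.\ $\mu$. Thus $\rho_U\in H^1_0$ and $\int\rho_U'^2\,d\mu=4\|U'\|^2$.

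\begin{lemma}\label{key}
Let $1<p\le3$ and $0<M\le M_Q$. Let $\rho\ge0$ be a random element of a bounded subset of $H_0^1(0,M)$. Assume that, for all smooth $g\ge0$,
\begin{equation}\label{ineq}
\mathbb E\int_0^M\Big[g\Big(1+\frac34\rho'^2-a\rho^q\Big)+g'\rho\rho'\Big]d\mu\le0.
\end{equation}
Then $M=M_Q$, and $\rho=\rho_Q$ almost surely.
\end{lemma}

\begin{proof}
By mollification, \eqref{ineq} holds for Lipschitz $g\ge0$. Let $b:=M_Q/M$ and replace $\rho$ by $b^{2/(2-q)}\rho(\cdot/b)$. Then \eqref{ineq} holds on $(0,M_Q)$, with the constant $1$ replaced by $\la:=b^{2q/(2-q)}\ge1$. Call $\mathcal F_g$ the resulting integral.

We change variables by $\mu=\int_{-\infty}^yQ^2$ and write $\rho=Q^2h$. From now on primes denote derivatives in $y$. Then
\[
\mathcal F_g=\int\Big[g\Big(\la+\frac34(h'-2\vp h)^2-\frac pq\vp'h^q\Big)+g'h(h'-2\vp h)\Big]Q^2dy.
\]
Near $\mu=0$ we have $\mu\sim Q^2$ and $\rho^2=o(\mu)$, and similarly near $\mu=M_Q$. Hence $Qh\to0$ at infinity. Also $Qh\in L^2$, by Hardy's inequality. We may therefore integrate the terms containing $hh'$ by parts:
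\[
\mathcal F_g=\int g\Big(\la+\frac34h'^2-\frac pq\vp'h^q\Big)Q^2-\frac12\int\big(g''-\vp g'-3\vp'g\big)h^2Q^2.
\]
For $h=1$ and $\la=1$, one integration by parts in the first formula gives $\int g(1-\vp^2)(1-p+2q)Q^2=0$. Subtracting this case, we obtain
\begin{equation}\label{sq}
\mathcal F_g=\int g\Big(\la-1+\frac34h'^2+p\vp'\,Y(h)\Big)Q^2+\frac12\int(\mathcal Tg)(h^2-1)Q^2,
\end{equation}
where
\[
Y(h):=\frac{h^2-1}2-\frac{h^q-1}q,\qquad\mathcal Tg:=-g''+\vp g'+(3-p)\vp'g.
\]
Since $q<2$, we have $Y(h)>0$ for $h\ne1$.

Let $r:=Q^{-1}\int_0^yQ$, so that $r'=1+\vp r$, and choose
\[
g:=2+(3-p)\vp r=p-1+(3-p)r'.
\]
Using $\vp''=-2q\vp\vp'$ we find $r'''-\vp r''=\vp''r+2\vp'r'=\vp'g$. Hence $\mathcal Tg=0$. If $p=3$, then $g=2$. If $p<3$, then $g\ge2$ is even and increases to infinity with $|y|$, and $g,g'=O(e^{|y|})$.

For $R>0$ let $g_R:=\min(g,g(R))$, which is Lipschitz as a function of $\mu$. Then $\mathcal Tg_R$ is a nonnegative measure. It consists of two atoms $g'(R)$ at $\pm R$ and of the density $(3-p)\vp'g(R)$ on $|y|>R$. Therefore $\int(\mathcal Tg_R)Q^2\lesssim e^{-R}$, and \eqref{sq} gives
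\[
0\ge\mathbb E\mathcal F_{g_R}\ge2\,\mathbb E\int\big(\la-1+p\vp'\,Y(h)\big)Q^2-Ce^{-R}.
\]
Letting $R\to\infty$, we get $\la=1$ and $h=1$ almost surely.
\end{proof}

\section{End of the proof of \eqref{D} in Theorem \ref{T2}}\label{S5}

Set $\beta=1$ if $p\le3$. By Lemmas \ref{state} and \ref{unif} and the shape of $\mathsf e$, it suffices to exclude a sequence of states with
\begin{equation}\label{seq}
E_n\to0,\qquad|c_n|<1,\qquad E_n<\beta\,\mathsf e(c_n).
\end{equation}
By reflection we may assume $c_n>0$. We drop the index $n$ and pass to subsequences freely. By \eqref{rough} and \eqref{seq}, $\Gamma:=\ga^{(5-p)/(p-1)}\sim E$, and so $\ga\to0$.

\subsection{The KdV scaling}
With $y=\ga(x-ct)$ and $s=\ga^3t/2$, write
\[
u=\ga^{1/q}U(s,y),\qquad w+cu=\ga^{1+1/q}Z(s,y).
\]
Then \eqref{sys} implies
\begin{equation}\label{kdv}
\partial_s\big(cU-\tfrac\ga2Z\big)=-\partial_y\big(U-U''-f(U)\big).
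\end{equation}
Moreover $P=\Gamma\mathcal P$, $E-cP=\ga^2\Gamma\mathcal S$ and $K_c=\ga^2\Gamma\mathcal V$, where
\begin{gather*}
\mathcal P:=\int U(cU-\ga Z),\qquad\mathcal S:=\int\tfrac12(Z^2+U^2+U'^2)-F(U),\\
\mathcal V:=\int\tfrac12(Z^2+U^2+3U'^2)-N(U).
\end{gather*}
Here $2N(U)=2pF(U)\le a|U|^{p+1}$.

By \eqref{small}, $\|U\|\lesssim1$. Since $p<5$, it follows that $\int|U|^{p+1}\le\delta\|U'\|^2+C_\delta$ for every $\delta>0$. Thus $\av{\mathcal V}=0$ gives $\av{\|Z\|^2+\|U'\|^2}\lesssim1$. Therefore the constant $\mathcal S$ is bounded, and in turn
\[
\|U\|_{H^1}+\|Z\|\lesssim1\quad\text{almost surely}.
\]
Consequently $E/\Gamma=c\mathcal P+\ga^2\mathcal S=\|U\|^2+O(\ga)$. So $\|U\|^2$ converges uniformly to some $M\in(0,\beta M_Q]$.

Suppose first that $3<p<5$. Write $\|U\|^2=\theta M_Q$ and $\|U'\|^2=b\theta\|Q'\|^2$. We have $\|Q'\|^2=\frac{p-1}{p+3}M_Q$ and $a\int Q^{p+1}=\frac{4p}{p+3}M_Q$, and $Q$ is optimal in the Gagliardo--Nirenberg inequality \cite{W1}. Hence
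\[
2\mathcal V\ge\frac{\theta M_Q}{p+3}\Big(p+3+3(p-1)b-4p\,\theta^{\frac{p-1}2}b^{\frac{p-1}4}\Big).
\]
The right side is positive for all $b\ge0$ when $\theta<\beta_p$, the critical value being $b=\frac{p+3}{3(5-p)}$. This contradicts $\av{\mathcal V}=0$ and proves Theorem \ref{T2}(2). From now on $p\le3$.

\subsection{Convergence to the solitary wave}
Apply \eqref{wvir} to $g(\cdot/\Gamma)$, with $g\ge0$. Since $\nu/\Gamma=\mu+O(\ga)$ uniformly, we get
\[
\av{\int g(\mu)\big(U^2+3U'^2-a|U|^{p+1}\big)+2g'(\mu)U^3U'\,dy}\le C_g\ga.
\]
In the variable $\mu$, the integral is the one in \eqref{ineq}, with $\rho_U$ and $\|U\|^2$ in place of $\rho$ and $M$.

Extend $\rho_U$ by zero. These functions lie in a weakly compact ball of $H^1_0(0,M_Q+1)$, on which weak convergence implies uniform convergence. So their laws converge. By lower semicontinuity, the limit satisfies \eqref{ineq}. Lemma \ref{key} then gives
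\[
M=M_Q,\qquad\av{\int|U|^{p+1}}\to\int Q^{p+1},\qquad\liminf\av{\|U'\|^2}\ge\|Q'\|^2.
\]
Now decompose
\[
2\mathcal V=\|Z\|^2+\Big[\|U\|^2+3\|U'\|^2-a\int|U|^{p+1}\Big]+\int\big(a|U|^{p+1}-2N(U)\big).
\]
The first and last terms are nonnegative. The bracket vanishes at $Q$, so its expectation has nonnegative lower limit. As $\av{\mathcal V}=0$, all three expectations tend to zero. Hence $\mathcal S=\av{\mathcal S}\to\mathcal S_Q$, the value of $\mathcal S$ at $(U,Z)=(Q,0)$.

For $p<5$, every minimizing sequence of $\frac12\|U'\|^2-\frac1{p+1}\int|U|^{p+1}$ at mass $M_Q$ converges in $H^1$ to $Q$, up to translations and signs \cite{CL}. Since $\mathcal S$ is constant almost surely, we conclude that
\[
\operatorname{ess\,sup}\Big(\|Z\|+\inf_{y_0,\pm}\|U(\cdot+y_0)\mp Q\|_{H^1}\Big)\to0.
\]
If $f=|s|^p$, the limit of $\mathcal S$ excludes $-Q$. If $f$ is odd, the sign is constant by continuity and ergodicity, and we may take it to be positive.

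\subsection{Rigidity}
By the implicit function theorem there is a unique center $y_0(s)$, near the above one, for which $(cU-\frac\ga2Z)(\cdot+y_0)$ is orthogonal to $Q'$. Translate $U$ and $Z$ by $y_0$, and put
\begin{gather*}
V:=U-Q,\qquad W:=cV-\tfrac\ga2Z,\qquad b:=\dot y_0,\\
L:=-\partial_y^2+1-pQ^{p-1},\qquad R:=f(Q+V)-f(Q)-f'(Q)V.
\end{gather*}
Then $(W,Q')=0$, and \eqref{kdv} becomes
\begin{equation}\label{mod}
W_s=-\partial_y(LV-R)+b\,(cQ'+W_y).
\end{equation}
Pairing with $Q'$ gives $|b|\lesssim\|V\|$. Moreover,
\begin{equation}\label{b0}
\av b=0.
\end{equation}
Indeed, test \eqref{mom} with $\ell\tanh((x-x_0(t))/\ell)$, where $x_0=ct+y_0/\ga$, take expectations, and let $\ell\to\infty$. This gives $\av{\dot x_0}P=\av{K_0}=cP$.

Let $\mathcal N:=\|V\|_{H^1}+\|Z\|$. We have
\[
\mathcal S-\mathcal S_Q=\tfrac12\|Z\|^2+\tfrac12(LV,V)+o(\mathcal N^2),\qquad
\mathcal P-cM_Q=2(Q,W)+O(\mathcal N^2).
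\]
For $p<5$, $L$ is coercive in $H^1$ on the orthogonal complement of $\{Q,Q'\}$ \cite{W2}. Hence, almost surely,
\[
\mathcal N\sim\sigma:=|\mathcal S-\mathcal S_Q|^{1/2}+|\mathcal P-cM_Q|.
\]
The constant $\sigma$ tends to zero. It is positive, because $E\ne\mathsf e(c)$.

Let $\zeta:=(yQ)'$ and $\|V\|_{\rm loc}^2:=\int e^{-\alpha|y|}V^2$, with $\alpha:=\frac12\min(1,p-1)$. Pair \eqref{mod} with $yQ$, take expectations, and use \eqref{b0} and $|R|\lesssim(1+Q^{p-2})V^2$. This gives
\begin{equation}\label{lin}
\big|\av{(V,L\zeta)}\big|=\big|\av{(R,\zeta)+b(W,\zeta)}\big|\lesssim\sigma\av{\|V\|_{\rm loc}}+\ga\sigma^2.
\end{equation}
On the other hand, $L\zeta=Q-3Q''-pQ^p$, so that
\[
\mathcal V=(V,L\zeta)+\frac12\int\big(Z^2+V^2+3V'^2\big)+O\big(\|V\|_{\rm loc}^2+\sigma^{p+1}\big).
\]
From $\av{\mathcal V}=0$ and \eqref{lin} we deduce
\begin{equation}\label{nontriv}
\av{\|V\|_{\rm loc}}\gtrsim\sigma.
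\end{equation}

The stationary processes $W/\sigma$ are bounded in $L^2$ and uniformly Lipschitz in $H^{-2}$, by \eqref{mod}. They differ by $O(\ga)$ in $L^2$ from $V/\sigma$, which is bounded in $H^1$. By the theorems of Ascoli and Prokhorov, they converge in law in $C(\R;L^2_{\rm weak})$ to a stationary process $\eta$, bounded in $H^1$. Since $\|R\|=o(\sigma)$, the limit satisfies
\[
\eta_s=-\partial_yL\eta+\bar b(s)Q',\qquad(\eta,Q')=0,
\]
with $\bar b$ bounded. In addition:
\begin{itemize}
\item $(\eta,Q)=\lim(\mathcal P-cM_Q)/(2\sigma)$ is a deterministic constant;
\item $\mathbb E(\eta,L\zeta)=0$, by \eqref{lin};
\item $\mathbb E\|\eta\|_{\rm loc}>0$, by \eqref{nontriv}.
\end{itemize}

Let $\tilde\eta$ be a mollification of $\eta$ in time, and $B:=L\tilde\eta$. The equation shows that $B$ and $B_s$ are bounded in $H^2$, and that $B_s=-LB_y$. We now use Martel's identity \cite{Mar}:
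\[
\frac d{ds}\int\vp B^2=3\int\vp'B_y^2+\int\big[\vp(1-pQ^{p-1})-\vp''\big]'B^2=3\int\vp'(B_y+\vp B)^2.
\]
The last step follows from $\vp(1-pQ^{p-1})-\vp''=\vp^3-3\vp\vp'$. By stationarity, the right side vanishes almost surely. So $B$ is a multiple of $Q$, and then so is $L\eta$.

Let $Q_*:=Q/q+yQ'$. Since $LQ_*=-2Q$ and $\ker L=\R Q'$, we get $\eta=\la Q_*$ for some $\la$. As $(Q_*,Q)\ne0$, $\la$ is deterministic. As $(Q_*,L\zeta)=-M_Q\neq0$, we have $\la=0$. This contradicts $\mathbb E\|\eta\|_{\rm loc}>0$, and \eqref{D} is proved. \qed

\section{Decay in the energy norm}\label{S6}

\subsection{The quadratic equation}
Let $f(s)=s^2$ and $E(\bu)<\mathsf e(v)$. We know \eqref{D} for some $v'>v$. We approximate the energy density $e:=\frac12d-\frac13u^3$ by conserved densities whose flux is controlled by $d$. This follows the idea of \cite{KVZ}; see \cite{HG,CS} for related conservation laws for \eqref{gB}. Primes denote derivatives in $x$.

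System \eqref{sys} is equivalent to the Lax equation \cite{Z}
\[
\partial_t\mathsf L=\sqrt3\,\Big[\partial_x^2+\frac u3,\mathsf L\Big],\qquad
\mathsf L:=\partial_x^3+\Big(\frac u2-\frac14\Big)\partial_x+\frac{u'}4+\frac w{4\sqrt3}.
\]
For $\kappa$ large and $\psi'/\psi=\kappa+h$, the equation $\mathsf L\psi=(\kappa^3-\kappa/4)\psi$ reads
\begin{equation}\label{ric}
h''+3\kappa h'+\Big(3\kappa^2-\frac14\Big)h+\frac\kappa2u+\frac{u'}4+\frac w{4\sqrt3}+3hh'+\mathfrak a=0,
\end{equation}
where $\mathfrak a:=3\kappa h^2+h^3+\frac12uh$.

Write $h=-u/(6\kappa)+\ell/\kappa^2$ and $\Delta:=3+3\partial_x/\kappa+\partial_x^2/\kappa^2$. Then $\mathfrak a=3h\ell/\kappa+h^3$, and \eqref{ric} becomes
\[
\ell=\ell_0+\Delta^{-1}\Big(\frac\ell{4\kappa^2}-3hh'-\mathfrak a\Big),\qquad
\ell_0:=\Delta^{-1}\Big(\frac{u''}{6\kappa}+\frac{u'}4-\frac w{4\sqrt3}-\frac u{24\kappa}\Big).
\]
The symbol of $\Delta$ satisfies $|\Delta|^2=9+3(\xi/\kappa)^2+(\xi/\kappa)^4$. So this is a contraction on a fixed ball for the norm $\|\ell\|+\|\ell'\|/\kappa$. Uniformly in $\bu\in\KK$, we get $\|h\|_{H^1}\lesssim\kappa^{-1}$ and $\|\ell-\ell_0\|\lesssim\kappa^{-2}$. Hence
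\begin{equation}\label{exp}
\kappa^3\mathfrak a=-\frac\kappa2u\ell_0+3\ell_0^2-\frac{u^3}{216}+O_{L^1}(\kappa^{-1}).
\end{equation}

For smooth solutions, the Lax equation shows that
\[
h_t-\sqrt3\,\big(h'+2\kappa h+h^2+u/3\big)'
\]
is in the kernel of the linearization of \eqref{ric}. That operator is invertible, so this quantity vanishes. We now express $\mathfrak a$ by \eqref{ric} and differentiate in time. The linear part of the resulting flux is $\sqrt3(\partial_x+2\kappa)$ applied to the linear part of \eqref{ric}. Using \eqref{ric} again, we obtain
\begin{equation}\label{acons}
\partial_t\mathfrak a+\sqrt3\,\partial_x\Big(-2\kappa\mathfrak a+\big(3\kappa^2-\tfrac14\big)h^2-\frac{u^2}{12}-3h'^2-uh'+\partial_x\mathfrak r\Big)=0,
\end{equation}
with $\|\mathfrak r\|_{L^1}\le C_\kappa$. This extends to solutions in $X$ by approximation. By time reversal, $\mathfrak a[u,-w]$ is also a conserved density. We set
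\[
e_\kappa:=36\kappa^3\big(\mathfrak a[u,w]+\mathfrak a[u,-w]\big).
\]

Let $\chi\in C_c^\infty(-v',v')$ equal $1$ on $[-v,v]$, with $0\le\chi\le1$, and put $\chi^t:=\chi(\cdot/t)$. Multiply \eqref{ric} by a slightly wider cutoff and absorb the nonlinear terms. This shows that the integral of $h^2+h'^2$ over the support of $\chi^t$ is at most $C_\kappa(\mathcal E_{v'}+t^{-2})$. By \eqref{acons}, the function $I(t):=\int(\chi^t)^2e_\kappa$ therefore satisfies
\[
|I|/t+|\dot I|\le C_\kappa\big(\mathcal E_{v'}/t+t^{-2}\big).
\]
The right side is integrable, so $I(t)\to0$.

In $e_\kappa$, the terms of \eqref{exp} that are odd in $w$ cancel. Plancherel's theorem gives
\[
\int(e-e_\kappa)=[\bu]_\kappa^2+O(\kappa^{-1}),\qquad
[\bu]_\kappa^2:=\frac12\int\Big(1-\frac9{|\Delta|^2}\Big)\big(\xi^2|\hat u|^2+|\hat w|^2\big)d\xi.
\]
The left side is conserved, so $\sup_t[\bu(t)]_\kappa\to0$ as $\kappa\to\infty$. The multipliers involved, including $(1-9/|\Delta|^2)^{1/2}$, are Lipschitz. Their commutators with $\chi^t$ are thus $O_\kappa(1/t)$ on $L^2$, and the same computation gives
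\[
\int(\chi^t)^2(e-e_\kappa)\le[\bu(t)]_\kappa^2+O(\kappa^{-1})+O_\kappa(t^{-1}).
\]
Let $t\to\infty$ and then $\kappa\to\infty$. Since $e\ge d/4$, we obtain \eqref{S}. Theorem \ref{T2} is proved. \qed

\subsection{The case $p\ge5$}
We adapt the argument of Kenig, Ponce and Vega for the critical KdV equation \cite{KPV2}, using two moving frames. Let $\Lambda:=(1-\partial_x^2)^{1/2}$ and $u_\pm:=\frac12(u\mp\Lambda^{-1}w)$. Then $u=u_++u_-$ and
\[
\partial_tu_\pm=\mp\Lambda\partial_xu_\pm\pm\tfrac12\Lambda^{-1}\partial_xf(u).
\]
Put $T_\pm(t):=e^{\mp t\Lambda\partial_x}$ and, for $\varsigma=\pm1$, $\|G\|_{L^a_\varsigma L^b}:=\|G(t,y+\varsigma t)\|_{L^a_yL^b_t}$.

The phase $\Omega(\xi):=\xi\sqrt{1+\xi^2}-\xi$ satisfies $\Omega'\sim\xi^2/\sqrt{1+\xi^2}$ and $|\xi\Omega''|\sim\Omega'$. As in \cite{KPV1}, we have
\begin{equation}\label{kpv}
\big\||\partial_x|\Lambda^{-1/2}T_\pm\phi\big\|_{L^\infty_\varsigma L^2}\lesssim\|\phi\|\quad(\varsigma=\pm1),\qquad
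\|T_\pm\phi\|_{L^4_\pm L^\infty}\lesssim\big\||\partial_x|^{1/4}\phi\big\|.
\end{equation}
The first bound is Plancherel's theorem in $t$, since the group velocity in either frame has modulus at least $\Omega'$. The second follows by $TT^*$ from
\[
\Big|\int e^{i(y\xi-t\Omega)}|\xi|^{-1/2}d\xi\Big|\lesssim|y|^{-1/2}.
\]
To see this, use van der Corput's lemma on the $O(1)$ dyadic blocks where $|t\Omega'|\sim|y|$. On the other blocks, use the trivial bound or integrate by parts.

Analytic interpolation in \eqref{kpv} gives $\|T_\pm\phi\|_{Y_\pm}\lesssim\|\phi\|_{H^1}$, where
\[
\|z\|_{Y_\pm}:=\|z\|_{L^5_\pm L^{10}}+\|z\|_{L^{24/5}_\pm L^{12}}+\|z_x\|_{L^6_{t,x}}.
\]
Let $y(T)$ be the sum of the $Y_\pm$ norms of $u_\pm$ on $[0,T]$. It is finite and continuous, because $f(u)\in L^\infty_tH^1$. We have
\[
|f(u)|+|\partial_xf(u)|\lesssim G_++G_-,\qquad G_\varsigma:=|u_\varsigma|^5+|u_\varsigma|^4|u_x|.
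\]
For an interval $J$, let $\omega(J):=\sum_\varsigma\|1_JG_\varsigma\|^2_{L^1_\varsigma L^2}$. H\"older's inequality gives $\omega([0,T])\lesssim y(T)^{10}$. The dual of the first bound in \eqref{kpv} gives
\begin{equation}\label{dual}
\Big\|\int_JT_\pm(-t)\Lambda^{-1}\partial_xf(u)\,dt\Big\|_{H^1}^2\lesssim\omega(J).
\end{equation}

By Minkowski's inequality, $\omega$ is superadditive. So $[0,T]$ can be bisected repeatedly into $2^n$ intervals with $\omega\le2^{-n}\omega([0,T])$. All exponents in $Y_\pm$ exceed $4$. In the Christ--Kiselev decomposition \cite{CK} of the Duhamel term, the $n$th generation therefore contributes $\lesssim2^{n/4-n/2}\omega([0,T])^{1/2}$. Thus $y(T)\lesssim\ve+y(T)^5$, and $y(\infty)\lesssim\ve$ by continuity.

By \eqref{dual}, $T_\pm(-t)u_\pm(t)$ now converges in $H^1$. So $\bu$ is asymptotic in $X$ to a linear solution. For linear solutions with Fourier transform in $C_c^\infty(\R\setminus\{0\})$, nonstationary phase gives $\mathcal E_1(t)\to0$, because $1+\Omega'>1$ away from the origin. By density the same holds for all linear solutions. This proves \eqref{S} with $v=1$, and completes the proof of Theorem \ref{T1}. \qed

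\begin{thebibliography}{99}
\bibitem{BCDM} J. Bae, S. Cuccagna, D. Del Santo and M. Maeda, \emph{The asymptotic stability of the stable solitons of the generalized good Boussinesq equation}, arXiv:2610.25939.
\bibitem{BS} J. Bona and R. Sachs, Comm. Math. Phys. 118 (1988), 15--29.
\bibitem{CL} T. Cazenave and P.-L. Lions, Comm. Math. Phys. 85 (1982), 549--561.
\bibitem{CS} M. Chen and M. Shan, \emph{Endpoint well-posedness for the Boussinesq equation}, arXiv:2610.34793.
\bibitem{CO} Y. Cho and T. Ozawa, Discrete Contin. Dyn. Syst. 17 (2007), 691--711.
\bibitem{CK} M. Christ and A. Kiselev, J. Funct. Anal. 179 (2001), 409--425.
\bibitem{ED} K. El Dika, Discrete Contin. Dyn. Syst. 13 (2005), 583--622.
\bibitem{HG} B. Harrop-Griffiths, \emph{On the long wave limit of the good Boussinesq equation}, arXiv:2610.24831.
\bibitem{KPV1} C. Kenig, G. Ponce and L. Vega, Indiana Univ. Math. J. 40 (1991), 33--69.
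\bibitem{KPV2} C. Kenig, G. Ponce and L. Vega, Comm. Pure Appl. Math. 46 (1993), 527--620.
\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, Geom. Funct. Anal. 28 (2018), 1062--1090.
\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, Lett. Math. Phys. 107 (2017), 921--931.
\bibitem{LWZ} X. Li, J. Wang and J. Zhang, \emph{Global dynamics of even solutions to the generalized Boussinesq equation}, arXiv:2609.39356.
\bibitem{Lin} F. Linares, J. Differential Equations 106 (1993), 257--293.
\bibitem{LS} F. Linares and M. Scialom, Nonlinear Anal. 25 (1995), 1147--1158.
\bibitem{Liu} Y. Liu, J. Funct. Anal. 147 (1997), 51--68.
\bibitem{Mar} Y. Martel, SIAM J. Math. Anal. 38 (2006), 759--781.
\bibitem{MM} Y. Martel and F. Merle, Arch. Ration. Mech. Anal. 157 (2001), 219--254.
\bibitem{MaMu} C. Maul\'en and C. Mu\~noz, \emph{On asymptotic stability of stable Good Boussinesq solitary waves}, arXiv:2501.13649.
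\bibitem{MPP} C. Mu\~noz, F. Poblete and J. C. Pozo, \emph{Scattering in the energy space for Boussinesq equations}, Comm. Math. Phys. 361 (2018), 127--141; arXiv:1707.02616.
\bibitem{Tao} T. Tao, Discrete Contin. Dyn. Syst. 18 (2007), 1--14.
\bibitem{W1} M. Weinstein, Comm. Math. Phys. 87 (1983), 567--576.
\bibitem{W2} M. Weinstein, SIAM J. Math. Anal. 16 (1985), 472--491.
\bibitem{Z} V. Zakharov, Sov. Phys. JETP 38 (1974), 108--110.
\end{thebibliography}

\end{document}
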